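\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\newcommand{\DD}{\mathbb D}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\GG}{\mathbb G_2}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Isometries in the symmetrized bidisc: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Edigarian. The first says that a
distance-preserving map from a domain in the unit disc to the symmetrized
bidisc $\GG$ is holomorphic or anti-holomorphic. The second says that an
isometry defined on a connected open piece of a nonroyal orbit extends to an
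automorphism or anti-automorphism of $\GG$. The proofs use neither currents
nor the Myers--Steenrod theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\DD$ be the unit disc, $\TT$ the unit circle, and $\rho$ the Poincar\'e
distance, obtained by integrating $|v|/(1-|\lambda|^2)$. We denote by $k$ and
$\kappa$ the Kobayashi distance and the Kobayashi--Royden metric of the
symmetrized bidisc
\[
 \GG=\{(z+w,zw):z,w\in\DD\}.
\]

Edigarian showed in \cite{Edigarian2024} that infinitesimal isometries
$\DD\to\GG$ of class $C^1$ are holomorphic or anti-holomorphic. In
\cite{Edigarian2026} he obtained the following result, in which no smoothness
is assumed.

\begin{theorem}\label{thm:disc}
Suppose that $U\subset\DD$ is open and connected and that $f:U\to\GG$ is a map
with
\[
 k(f(\lambda),f(\mu))=\rho(\lambda,\mu),\qquad\lambda,\mu\in U.
\]
Then $f$ is either holomorphic or anti-holomorphic.
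\end{theorem}

Almost everywhere, the differential of such a map is complex-linear or
conjugate-linear. The difficulty is to show that the two types do not mix. In
\cite{Edigarian2026} this is done by associating a current with $f$, applying
the Harvey--Shiffman theorem \cite{HarveyShiffman1974} to place the image
locally in an analytic curve, and studying orientation on that curve. We
compare two points of differentiability directly. A change of type between
them would make one Carath\'eodory extremal function increase the length of a
broken geodesic.

The other theorem of \cite{Edigarian2026} deals with the orbits
$\cO_r=\Aut(\GG)\cdot x_r$ of the points $x_r=(0,r)$, $0<r<1$. Put
$\sigma(s,p)=(\overline s,\overline p)$. The maps $\sigma\circ\gamma$ with
$\gamma\in\Aut(\GG)$ are called anti-automorphisms.

\begin{theorem}\label{thm:orbit}
Fix $0<r<1$ and a nonempty connected relatively open set $V\subset\cO_r$. For
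a map $f:V\to\GG$, each of the following properties implies the other two:
\begin{enumerate}
\item[(a)] $f$ is of class $C^1$ and $\kappa(f(x);df_xX)=\kappa(x;X)$ for all
$x\in V$ and $X\in T_x\cO_r$;
\item[(b)] $k(f(x),f(y))=k(x,y)$ for all $x,y\in V$;
\item[(c)] $f$ extends to an automorphism or an anti-automorphism of $\GG$.
\end{enumerate}
\end{theorem}

The original proof determines the locus where the norm $\kappa(x_r;\cdot)$ is
not real analytic. It then uses a low-regularity Myers--Steenrod theorem
\cite{MatveevTroyanov2017} and a computation of the Levi form. We observe that
an isometry of tangent spaces extends, up to conjugation, to a complex-linear
isometry of $\CC^2$, and hence to a similarity between two ellipses. We then
show that $f$ covers an isometry of the disc, and that this isometry
determines $f$.

From \cite{Edigarian2026} we keep the use of Rademacher's theorem and Weyl's
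lemma, and the way of disposing of points mapped to the royal variety. The
statement of Lemma~\ref{lem:pointwise} comes from \cite{Edigarian2024}. All of
the steps taken from these two papers are proved below. Two further devices
are classical: the second variation of length, and the use of extreme points
of the dual ball, as in the Banach--Stone theorem.

\section{Basic formulas}

We quote two facts about $\GG$. First, the functions
\[
 \Phi_\omega(s,p)=\frac{2\omega p-s}{2-\omega s},\qquad\omega\in\TT,
\]
map $\GG$ holomorphically into $\DD$, and
\begin{equation}\label{eq:AY}
 k(x,y)=\max_{\omega\in\TT}\rho(\Phi_\omega(x),\Phi_\omega(y)),\qquad
 \kappa(x;X)=\max_{\omega\in\TT}
 \frac{|(d\Phi_\omega)_xX|}{1-|\Phi_\omega(x)|^2};
\end{equation}
see \cite{AglerYoung2004,Costara2004}. Second, by \cite{JarnickiPflug2004},
the group $\Aut(\GG)$ consists of the maps
\[
 \gamma_m(z+w,zw)=(m(z)+m(w),m(z)m(w)),\qquad m\in\Aut(\DD).
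\]

Two distinct points of $\DD$ can be moved by an automorphism to
$\pm i\sqrt r$ for some $0<r<1$. So every point of $\GG$ outside the royal
variety $\cR=\{(s,p)\in\GG:s^2=4p\}$ lies on some $\cO_r$. At $x_r$,
formula~\eqref{eq:AY} becomes
\begin{equation}\label{eq:norm}
 \kappa(x_r;(a,b))=\frac1{1-r^2}\max_{\omega\in\TT}|a\,\xi_r(\omega)+b|,
 \qquad \xi_r(\omega)=\frac{r\omega-\overline\omega}2.
\end{equation}
The curve $E_r=\xi_r(\TT)$ is an ellipse centered at $0$, with semi-axes
$(1-r)/2$ and $(1+r)/2$.

We shall need coordinates on $\cO_r$; compare \cite{BBM2022}. An automorphism
of $\DD$ preserving the pair $\pm i\sqrt r$ fixes its midpoint $0$, so it is
$\pm\mathrm{id}$. Therefore the points of $\cO_r$ correspond bijectively to
pairs $(\zeta,u)\in\DD\times\TT$, by the rule
\[
 \gamma_m(x_r)=[\zeta,u],\qquad \zeta=m(0),\quad u=\frac{m'(0)^2}{|m'(0)|^2}.
\]
In this notation $x_r=[0,1]$ and
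\begin{equation}\label{eq:action}
 \gamma_m[\zeta,u]=\Bigl[m(\zeta),\frac{m'(\zeta)^2}{|m'(\zeta)|^2}\,u\Bigr],
 \qquad \sigma[\zeta,u]=[\overline\zeta,\overline u].
\end{equation}
For $c\in\CC$ and $\tau\in\RR$, the curve $t\mapsto[tc,e^{2it\tau}]$ comes
from automorphisms of the form $z+t(c+i\tau z-\overline cz^2)+O(t^2)$. Its
velocity at $t=0$ is thus
\begin{equation}\label{eq:tangent}
 (a,b)=\bigl(2(c+r\overline c),\,2ir\tau\bigr).
\end{equation}
By \eqref{eq:action} and \eqref{eq:tangent}, the map
$(\zeta,u)\mapsto[\zeta,u]\in\GG$ is an immersion. It is proper, because
$|p|\to1$ as $|\zeta|\to1$. Hence $\cO_r$ is a closed submanifold of $\GG$,
and $T_{x_r}\cO_r=\CC\times i\RR$.

\begin{lemma}\label{lem:lipschitz}
Let $f$ be a distance-preserving map into $(\GG,k)$ from an open subset of
$(\DD,\rho)$ or of $(\cO_r,k)$. Then $f$ is locally Lipschitz in the Euclidean
sense, and its differential preserves the infinitesimal metrics wherever it
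exists.
\end{lemma}

\begin{proof}
The functions $s/2$ and $p$ map $\GG$ into $\DD$, and $\rho(z,w)\ge|z-w|$.
Hence $\|x-y\|\le3k(x,y)$. Next,
$\rho(z,z+v)=|v|/(1-|z|^2)+O(|v|^2)$ locally uniformly in $z$. Applying
Taylor's formula to $\Phi_\omega$ in \eqref{eq:AY}, uniformly in $\omega$, we
get
\[
 k(x,x+X)=\kappa(x;X)+O(\|X\|^2),\qquad X\to0,
\]
locally uniformly in $x$. These estimates give the Lipschitz property. For the
last assertion, apply the expansions to a smooth curve through the point in
question and to its image.
\end{proof}

\begin{lemma}\label{lem:pointwise}
Let $x\in\GG\setminus\cR$ and $C>0$. A real-linear map $L:\CC\to\CC^2$ with
$\kappa(x;Lv)=C|v|$ for all $v\in\CC$ is complex-linear or conjugate-linear.
\end{lemma}

\begin{proof}
We may take $x=x_r$ and $C=1/(1-r^2)$. Write
$Lv=v(a_1,b_1)+\overline v(a_2,b_2)$ and $P_j=a_j\xi_r+b_j$. By
\eqref{eq:norm},
\begin{equation}\label{eq:eta}
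 \max_{\TT}|P_1+\eta P_2|=1,\qquad\eta\in\TT.
\end{equation}
So $|P_1|+|P_2|\le1$ on $\TT$, with equality wherever one of these maxima is
attained. We claim that some $\omega_0\in\TT$ is a maximum point in
\eqref{eq:eta} for two different values of $\eta$.

If $|a_1|\ne|a_2|$, it suffices to note that $|P_1|+|P_2|=1$ at only finitely
many points. Indeed, these points are zeros of the trigonometric polynomial
\[
 \bigl(|P_1|^2-|P_2|^2\bigr)^2-2\bigl(|P_1|^2+|P_2|^2\bigr)+1,
\]
in which $\omega^4$ has coefficient $r^2(|a_1|^2-|a_2|^2)^2/16\ne0$.

If $|a_1|=|a_2|$, choose $\eta\in\TT$ with $a_1+\eta a_2=0$. Then
$P_1+\eta P_2$ is a unimodular constant $c$. Equality in the triangle
inequality forces $P_1$ to take its values in the segment $[0,c]$. Since $E_r$
is not contained in a line, $a_1=a_2=0$, and any $\omega_0$ will do.

At $\omega_0$ we have $|P_1+\eta P_2|=|P_1|+|P_2|=1$ for two values of $\eta$,
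so one of the $P_j$ vanishes there. By symmetry, let $P_2(\omega_0)=0$. Then
$|P_1|$ is smooth near $\omega_0$ and attains its maximum $1$ at $\omega_0$.
Therefore
\[
 \frac{1-r}2\,|a_2|\,|\omega-\omega_0|\le|P_2(\omega)|
 \le1-|P_1(\omega)|=O(|\omega-\omega_0|^2).
\]
This gives $a_2=0$, and then $b_2=P_2(\omega_0)=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:disc}}

By Lemma~\ref{lem:lipschitz} and Rademacher's theorem, $df_\lambda$ exists for
almost every $\lambda\in U$. Wherever it exists,
\begin{equation}\label{eq:inf}
 \kappa(f(\lambda);df_\lambda v)=\frac{|v|}{1-|\lambda|^2},\qquad v\in\CC.
\end{equation}

\medskip

\noindent
\textbf{Step 1.}
\emph{Almost everywhere, $df$ is complex-linear or conjugate-linear.}

\medskip

Outside $f^{-1}(\cR)$ this is Lemma~\ref{lem:pointwise}. The set $f^{-1}(\cR)$
is the zero set of $\Psi\circ f$, where $\Psi=s^2-4p$. By the Lebesgue density
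theorem, $d(\Psi\circ f)=0$ at almost every point $\lambda$ of this set. For
such $\lambda$, the map $df_\lambda$ takes values in the complex line
$\ker d\Psi_{f(\lambda)}$. By \eqref{eq:inf} it is a Euclidean similarity onto
that line, so it is complex-linear or conjugate-linear.

\medskip

\noindent
\textbf{Step 2.}
\emph{No disc $B\subset U$ contains points $\lambda,\mu$ such that
$df_\lambda$ is complex-linear and $df_\mu$ is conjugate-linear.}

\medskip

Suppose that such points exist. They are distinct by \eqref{eq:inf}. After
precomposing $f$ with an automorphism of $\DD$, we may assume that they are
real and that
\[
 \alpha<\lambda<\mu<\beta,\qquad[\alpha,\beta]\subset B,
\]
for some $\alpha,\beta$. By \eqref{eq:AY}, there are $\omega\in\TT$ and
$m\in\Aut(\DD)$ such that the map
\[
 g=m\circ\Phi_\omega\circ f:U\to\DD
\]
fixes $\alpha$ and $\beta$. This map does not increase $\rho$, and
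$[\alpha,\beta]$ is the unique geodesic joining its endpoints. So $g$ fixes
$[\alpha,\beta]$ pointwise, and $dg_\lambda(1)=dg_\mu(1)=1$. Since
$m\circ\Phi_\omega$ is holomorphic, it follows that $dg_\lambda(i)=i$ and
$dg_\mu(i)=-i$. Thus, for $z=\lambda+it$ and $w=\mu+it$ with real $t\to0$,
\begin{equation}\label{eq:flip}
 g(z)=z+o(t),\qquad g(w)=\overline w+o(t).
\end{equation}

Consider the length of a broken geodesic,
\[
 \ell(z_1,z_2)=\rho(\alpha,z_1)+\rho(z_1,z_2)+\rho(z_2,\beta).
\]
It is smooth near $(\lambda,\mu)$ and has a minimum there. Hence its gradient
is $O(t)$ at distance $O(t)$ from that point, and the errors in
\eqref{eq:flip} change $\ell$ by only $o(t^2)$. Since $g$ fixes $\alpha,\beta$
and does not increase $\rho$, we obtain
\[
 \ell(z,\overline w)=\ell(g(z),g(w))+o(t^2)\le\ell(z,w)+o(t^2).
\]
As $\rho(\overline w,\beta)=\rho(w,\beta)$, this means that
$\rho(z,\overline w)\le\rho(z,w)+o(t^2)$. But
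\[
 \sinh^2\rho(z,\overline w)-\sinh^2\rho(z,w)
 =\frac{|z-\overline w|^2-|z-w|^2}{(1-|z|^2)(1-|w|^2)}\ge4t^2,
\]
a contradiction.

\medskip

\noindent
\textbf{Step 3.}
\emph{Conclusion.}

\medskip

Let $B\subset U$ be a disc. By Steps~1 and~2, one of the derivatives
$f_{\bar z}$, $f_z$ vanishes almost everywhere on $B$. It then vanishes as a
distribution, since $f$ is locally Lipschitz. By Weyl's lemma, $f|_B$ is
holomorphic or anti-holomorphic. An injective map cannot be both on a nonempty
open set, so the alternative is the same throughout the connected set $U$.
\qed

\section{Proof of Theorem~\ref{thm:orbit}}

Automorphisms preserve $k$ and $\kappa$. So does $\sigma$, by \eqref{eq:AY}.
Thus (c) implies (a) and (b).

Conversely, assume (a) or (b). Using Lemma~\ref{lem:lipschitz} and
Rademacher's theorem in the second case, we see that $f$ is locally Lipschitz
and that almost every $x\in V$ is \emph{good}, meaning that $df_x$ exists and
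preserves $\kappa$ on $T_x\cO_r$. We deduce (c) from these two properties
alone.

\medskip

\noindent
\textbf{Step 1.}
\emph{Let $0<q<1$, and let $L:\CC\times i\RR\to\CC^2$ be a real-linear map
with $\kappa(x_q;LX)=\kappa(x_r;X)$ for all $X\in\CC\times i\RR$. Then $q=r$
and, for some $\delta\in\TT$,}
\begin{equation}\label{eq:L}
 L(a,b)=\delta(\pm a,b)\qquad\text{or}\qquad
 L(a,b)=\delta(\pm\overline a,\overline b).
\end{equation}

\medskip

Lemma~\ref{lem:pointwise} applies to $a\mapsto L(a,0)$. Replacing $L$ by
$\sigma\circ L$ if necessary, we may assume that this map is complex-linear.
Then $L$ extends to a complex-linear map
\[
 L(a,b)=(c_1a+c_3b,\;c_2a+c_4b),\qquad(a,b)\in\CC^2.
\]
Every vector of $\CC^2$ is a unimodular multiple of a vector of
$\CC\times i\RR$. Hence $\kappa(x_q;LX)=\kappa(x_r;X)$ for all $X\in\CC^2$. In
particular, $L$ is invertible.

By \eqref{eq:norm}, $\kappa(x_r;(a,b))$ is the maximum of $\Re(ay_1+by_2)$
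over the points $(y_1,y_2)$ of
\[
 \Gamma_r=\Bigl\{\frac{\eta}{1-r^2}\,(\xi,1):\eta\in\TT,\ \xi\in E_r\Bigr\}.
\]
So $L^t\Gamma_q$ and $\Gamma_r$ have the same convex hull, where $L^t$ is the
transpose. Every point of $\Gamma_r$ is extreme in its convex hull: if it is a
convex combination of points of $\Gamma_r$ with positive weights, then these
points share the same $\eta$ by strict convexity of the circle, and then the
same $\xi$ by strict convexity of the ellipse. The same holds for $\Gamma_q$.
Consequently $L^t\Gamma_q=\Gamma_r$.

Since $L^t(\xi,1)=(c_1\xi+c_2,\,c_3\xi+c_4)$, we find that
\[
 |c_3\xi+c_4|=\frac{1-q^2}{1-r^2},\qquad\xi\in E_q.
\]
The ellipse $E_q$ is not a circle, so $c_3=0$. The similarity
$\xi\mapsto(c_1\xi+c_2)/c_4$ therefore maps $E_q$ onto $E_r$. Comparing the
ratios of the axes gives $q=r$, and so $|c_4|=1$. The only
orientation-preserving similarities of $E_r$ onto itself are
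$\xi\mapsto\pm\xi$. Hence $c_2=0$ and $c_1=\pm c_4$, which proves
\eqref{eq:L}.

\medskip

\noindent
\textbf{Step 2.}
\emph{We have $f(V)\subset\cO_r$. At each good point, $f^*Q=Q$ or
$f^*Q=\overline Q$, where $Q$ is the complex-valued quadratic form on
$T\cO_r$ given by}
\[
 Q=\frac{\overline u\,(d\zeta)^2}{(1-|\zeta|^2)^2}.
\]

\medskip

At good points $df$ has rank three, while $\cR$ has real dimension two. So the
open set $V\setminus f^{-1}(\cR)$ is dense in $V$. Let $x$ be a good point of
this set, with $f(x)\in\cO_q$. Choose automorphisms $\gamma_1,\gamma_2$ with
$\gamma_1(x_r)=x$ and $\gamma_2(f(x))=x_q$. Step~1, applied to
\[
 L=d(\gamma_2\circ f\circ\gamma_1)_{x_r},
\]
gives $q=r$. Such points $x$ are dense in $V$ and $\cO_r$ is closed in $\GG$,
so $f(V)\subset\cO_r$.

We now know that, at every good point, $L$ maps $\CC\times i\RR$ into itself.
This forces $\delta=\pm1$ in \eqref{eq:L}. Thus $L$ changes the first
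component $a$ of a vector into $\pm a$ or $\pm\overline a$, and so it changes
the parameter $c$ in \eqref{eq:tangent} into $\pm c$ or $\pm\overline c$. The
value of $Q$ on the vector \eqref{eq:tangent} is $c^2$, and $Q$ is invariant
under $\Aut(\GG)$ by \eqref{eq:action}. The assertion follows.

\medskip

\noindent
\textbf{Step 3.}
\emph{Condition \textup{(c)} holds.}

\medskip

We work in a coordinate neighborhood $B\times I\Subset V$, where $B$ is a disc
and $I$ is an open arc of $\TT$. Write $f[\zeta,u]=[h,v]$, with Lipschitz
functions $h$ and $v$, and put $\Lambda=(1-|h|^2)/(1-|\zeta|^2)$. By Step~2,
at each good point $dh$ is a multiple of $d\zeta$ or of $d\overline\zeta$. In
particular, the derivative of $h$ along $I$ vanishes almost everywhere. So $h$
and $\Lambda$ depend only on $\zeta$, and the two alternatives of Step~2 read
\begin{equation}\label{eq:alt}
 h_{\bar\zeta}=0,\quad(h_\zeta)^2=\Lambda^2v\overline u
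 \qquad\text{or}\qquad
 h_\zeta=0,\quad(h_{\bar\zeta})^2=\Lambda^2vu.
\end{equation}
Since $\Lambda>0$, which of the two holds also depends only on $\zeta$.

Let $S_+$ be the set of $\zeta\in B$ for which $v(\zeta,u)\overline u$ is
constant in $u\in I$. Define $S_-$ in the same way, using $v(\zeta,u)u$. These
sets are disjoint and closed in $B$. By Fubini's theorem, for almost every
$\zeta\in B$ the point $[\zeta,u]$ is good for almost every $u\in I$. By
continuity of $v$, such a $\zeta$ lies in $S_+$ if the first alternative in
\eqref{eq:alt} holds, and in $S_-$ if the second does. Thus $S_+\cup S_-=B$,
and by connectedness one of the two sets is empty. Replacing $f$ by
$\sigma\circ f$ interchanges them, so we may assume that $S_-=\varnothing$.

The first alternative in \eqref{eq:alt} now holds almost everywhere. By Weyl's
lemma $h$ is holomorphic, and by continuity
\[
 \frac{|h'|}{1-|h|^2}=\frac1{1-|\zeta|^2},\qquad v=\frac{(h')^2}{|h'|^2}\,u
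\]
everywhere on $B\times I$. The first identity says that $h$ is a holomorphic
local isometry of the Poincar\'e metric, so $h$ is the restriction of some
$m\in\Aut(\DD)$. The second identity and \eqref{eq:action} then give
$f=\gamma_m$ on $B\times I$.

So near each point of $V$ the map $f$ equals some $\gamma_m$ or some
$\sigma\circ\gamma_m$. If two maps of these forms agree on a nonempty open
subset of $\cO_r$, then by \eqref{eq:action} the underlying maps $m$ or
$\overline m$ agree on a nonempty open subset of $\DD$, and hence coincide.
Since $V$ is connected, a single automorphism or anti-automorphism equals $f$
on all of $V$.
\qed

\begin{thebibliography}{9}

\bibitem{AglerYoung2004}
J.~Agler and N.~J.~Young, \emph{The hyperbolic geometry of the symmetrized
bidisc}, J. Geom. Anal. \textbf{14} (2004), 375--403.

\bibitem{BBM2022}
T.~Bhattacharyya, A.~Biswas and A.~Maitra, \emph{On the geometry of the
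symmetrized bidisc}, Indiana Univ. Math. J. \textbf{71} (2022), 685--713.

\bibitem{Costara2004}
C.~Costara, \emph{The symmetrized bidisc and Lempert's theorem}, Bull. London
Math. Soc. \textbf{36} (2004), 656--662.

\bibitem{Edigarian2024}
A.~Edigarian, \emph{Isometries in the symmetrized bidisc}, 2024.

\bibitem{Edigarian2026}
A.~Edigarian, \emph{Isometries in the symmetrized bidisc, II},
arXiv:2608.08461 (2026).

\bibitem{HarveyShiffman1974}
R.~Harvey and B.~Shiffman, \emph{A characterization of holomorphic chains},
Ann. of Math. (2) \textbf{99} (1974), 553--587.

\bibitem{JarnickiPflug2004}
M.~Jarnicki and P.~Pflug, \emph{On automorphisms of the symmetrized bidisc},
Arch. Math. (Basel) \textbf{83} (2004), 264--266.

\bibitem{MatveevTroyanov2017}
V.~S.~Matveev and M.~Troyanov, \emph{The Myers--Steenrod theorem for Finsler
manifolds of low regularity}, Proc. Amer. Math. Soc. \textbf{145} (2017),
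2699--2712.

\end{thebibliography}

\end{document}
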